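\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Claim,sibling=thm]{clm}
\declaretheorem[name=Definition,sibling=thm,style=definition]{defn}

\newcommand{\zext}{\textup{\textsc{0-Extension}}}
\newcommand{\mwc}{\textup{\textsc{Multiway Cut}}}
\newcommand{\mc}{\textup{\textsc{Multicut}}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbb{E}}

\title{0-Extension in Planar and Almost-Planar Graphs:\\
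A Polynomial-Time Algorithm for Every Fixed Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an edge-weighted graph $G$, a set $T$ of terminals, and a metric $d$ on $T$, the \zext\ problem asks to assign every vertex to a terminal so that the weighted sum of the distances across the edges is minimum. The uniform metric gives \mwc, which is NP-hard for three terminals but polynomial-time solvable on planar graphs for every fixed number of terminals (Dahlhaus et al.~[\emph{SIAM J.\ Comput., 1994}]). Karzanov and Hirai determined the graph metrics for which \zext\ is NP-hard in general graphs.

We show that none of these hard cases remains hard in the plane: for every fixed metric, \zext\ on planar graphs can be solved in polynomial time. More precisely, if there are $t$ terminals and the ratio between the largest and the smallest nonzero distance is $A$, then the running time is $n^{O(At^{5/2})}$. The result extends to graphs that become planar after deleting a fixed number of edges.

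The proof has two parts. First, by an exchange argument resembling one of H\"orsch and Marx [ESA 2025] for \mc, we show that the dual of every optimum solution has treewidth $O(At^{5/2})$, although its faces need not contain terminals. Second, we give a dynamic program that finds such a solution without guessing the topology of its dual.
\end{abstract}

\section{Introduction}\label{sec:intro}

Planarity can turn a hard partitioning problem into an easy one. The classical example is \mwc, where we have to separate $t$ terminals from each other by deleting edges of minimum total weight. Dahlhaus et al.~\cite{DJPSY} proved that this is NP-hard for $t=3$, and that it can be done in polynomial time for every fixed $t$ if the graph is planar.

In \mwc, the price of a cut edge does not depend on which two parts it joins. Karzanov~\cite{Karzanov} studied the generalization in which the price is scaled by the distance between the two parts in a given metric. We use a slightly more flexible formulation, in which several terminals may have the same label and some labels may have no terminal.

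\begin{center}
\begin{tabular}{|rp{11.5cm}|}
\hline
\multicolumn{2}{|l|}{\zext}\\
\textbf{Input:} & A graph $G$ with nonnegative edge weights $w$, a finite metric space $(\Lambda,d)$ of \emph{labels}, a nonempty set $T\subseteq V(G)$ of \emph{terminals}, and a map $\tau\colon T\to\Lambda$.\\
\textbf{Output:} & A map $\varphi\colon V(G)\to\Lambda$ that extends $\tau$ and minimizes $\cost(\varphi)=\sum_{uv\in E(G)}w(uv)\,d(\varphi(u),\varphi(v))$.\\
\hline
\end{tabular}
\end{center}

We write $n=|V(G)|$, $t=|T|$, and $q=|\Lambda|$. The \emph{aspect ratio} $A$ is the largest distance in $(\Lambda,d)$ divided by the smallest nonzero one. An instance is \emph{classical} if $\Lambda=T$ and $\tau$ is the identity. Thus \mwc\ consists of the classical instances with $A=1$. The problem is also the special case of the metric labeling problem of Kleinberg and Tardos~\cite{KT} in which every vertex either has a prescribed label or has no preference.

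For general graphs $G$, it is known exactly which graph metrics make the problem hard. We will not need the definition of the graph class appearing in the statement.

\begin{thm}[Karzanov~\cite{Karzanov}, Hirai~\cite{Hirai}]\label{thm:dichotomy}
Let $d$ be the shortest-path metric of a fixed connected graph $\Gamma$. If $\Gamma$ is an orientable modular graph, then classical \zext\ with metric $d$ is polynomial-time solvable. Otherwise, it is NP-hard.
\end{thm}

The hard cases include $K_{3,3}$ and all cycles of length other than $4$. For planar graphs $G$, the uniform metric is well understood.

\begin{thm}[\cite{KM,ECDV,Marx}]\label{thm:mwc}
On planar graphs, \mwc\ can be solved in time $f(t)n^{O(\sqrt t)}$ and is \textup{W[1]}-hard parameterized by $t$.
\end{thm}

Colin de Verdi\`ere~\cite{ECDV} obtained the algorithm for the more general \mc\ problem and for graphs on surfaces. Focke et al.~\cite{FHLM} and H\"orsch and Marx~\cite{HM} determined how the complexity of \mc\ depends on the demand pattern and on several measures of distance from planarity. For nonuniform metrics, the known results are of other kinds. C\u{a}linescu, Karloff, and Rabani~\cite{CKR} gave a constant-factor approximation for \zext\ on planar graphs, and Reidl and Wahlstr\"om~\cite{RW} gave algorithms parameterized by the number of cut edges.

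This leaves the question whether the theorem of Dahlhaus et al.\ is a property of the uniform metric or holds for every metric. To our knowledge, this was open even for the metric of the $5$-cycle.

The algorithms for \mwc\ and \mc\ do not carry over, for two reasons. First, they use that every face of the dual of an optimum solution contains a terminal, so that the dual has only $O(t)$ branch vertices. This is false for \zext. If the labels $a,b,c$ are at distance $2$ from each other and at distance $1$ from a label $m$, then a vertex joined by unit-weight edges to the terminals $a,b,c$ takes the label $m$, wherever the terminal $m$ is. Second, these algorithms compute the edges of the dual independently and allow them to cross. Extra crossings do no harm when terminals only have to be separated, but a drawing with crossings does not define a labeling.

\paragraph*{Our contributions}
We answer the question for all metrics.

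\begin{restatable}{thm}{thmmain}\label{thm:main}
\zext\ on planar graphs can be solved in time $2^{O(qt)}(qn)^{O(At^{5/2})}$. In particular, classical instances can be solved in time $n^{O(At^{5/2})}$.
\end{restatable}

The algorithm is deterministic. Weights and distances are integers given in binary, and running times omit a fixed polynomial in their encoding length. The metric of a connected graph on $t$ vertices has $A\le t-1$, so we obtain the following counterpart of Theorem~\ref{thm:dichotomy}.

\begin{cor}\label{cor:fixed}
For every fixed metric, classical \zext\ is polynomial-time solvable on planar graphs. For graph metrics, it can be solved in time $n^{O(t^{7/2})}$, even if the metric is part of the input.
\end{cor}

As terminals may share a label, a few nonplanar edges can be handled as well.

\begin{restatable}{cor}{coralmost}\label{cor:almost}
If $G$ can be made planar by deleting $\pi$ edges, then classical \zext\ can be solved in time $n^{O(A(t+\pi)^{5/2})}$. This applies in particular if $G$ has crossing number $\pi$.
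\end{restatable}

Theorem~\ref{thm:main} follows from a structural result and an algorithmic one, which overcome the two obstacles described above. Both concern \emph{normalized} instances, where $G$ is a plane triangulation with generic positive weights. The \emph{dual} $M(\varphi)$ of a labeling $\varphi$ is the plane graph that separates the vertices with different labels. See Section~\ref{sec:prelim} for the definitions.

\begin{restatable}{thm}{thmtw}\label{thm:tw}
Every optimum labeling $\varphi$ of a normalized instance satisfies $\tw(M(\varphi))=O(At^{5/2})$.
\end{restatable}

\begin{restatable}{thm}{thmalg}\label{thm:alg}
Let a normalized instance and an integer $b\ge1$ be given such that every optimum labeling $\varphi$ satisfies $\tw(M(\varphi))<b$. Then an optimum labeling can be computed in time $2^{O(qt)}(qn)^{O(b)}$.
\end{restatable}

The plan of bounding the treewidth of the dual and then paying only for this treewidth in the exponent is taken from \cite{ECDV,FHLM,HM}. The proof of Theorem~\ref{thm:tw} resembles an argument of H\"orsch and Marx~\cite{HM}: where a solution exceeds a minimum cut by a sufficient margin, it can be replaced by that minimum cut, and the margin pays for a crude repair. In their setting, the repair is the deletion of all nonplanar edges. In ours, the exchange and a second step, pushing a set to a minimum cut, take the following form.

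\begin{itemize}
\item \textbf{The exchange.} We consider minimum cuts in the dual, with the distances between labels as capacities. Outside such a cut, the solution can be rerouted along a maximum flow. Far from all nearly minimum cuts, this leaves a constant fraction of the capacity unused. The unused part pays for the repair, which gives a single label to everything that is far from the terminals' regions. A dual of large treewidth leaves room for this exchange.
\item \textbf{The dynamic program.} We push each piece of the boundary of a label class to the cheapest edge set of the same parity type, and show that it only sweeps over vertices of that class. Hence the separators of the dual can be replaced by canonical vertex sets of $G$, of which there are polynomially many. The dynamic program stores actual labelings of these sets, so crossings never arise.
\end{itemize}

Some ingredients have earlier relatives. Retractions of planar graphs onto shortest cycles were studied by Quilliot~\cite{Quilliot} and Haney et al.~\cite{Haney}, and the correspondence between planar flows and potentials goes back to Hassin~\cite{Hassin}. Cutting at a random radius is standard in rounding algorithms such as \cite{CKR}. Our Lemma~\ref{lem:push} is in the spirit of the isolating cut lemma of \cite{DJPSY}, and Lemma~\ref{lem:compute} is a variant of the homology cover technique of Erickson and Nayyeri~\cite{EN}.

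By Theorem~\ref{thm:mwc}, the parameter $t$ cannot be removed from the exponent unless $\mathrm{FPT}=\mathrm{W[1]}$. We do not claim that our exponent is optimal. In particular, we do not know whether the dependence on $A$ is necessary, and we do not treat graphs of bounded genus.

Section~\ref{sec:prelim} contains the preliminaries. We prove Theorem~\ref{thm:tw} in Section~\ref{sec:tw}. In Section~\ref{sec:alg}, we prove Theorem~\ref{thm:alg} and derive Theorem~\ref{thm:main} and Corollary~\ref{cor:almost}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $Z\subseteq V(G)$, let $\delta(Z)$ be the set of edges with exactly one endvertex in $Z$. We write $X+Y$ for the symmetric difference of two sets, so $\delta(X+Y)=\delta(X)+\delta(Y)$. A \emph{labeling} is a map $V(G)\to\Lambda$ that extends $\tau$. We assume $q\ge2$, as otherwise there is only one labeling. Plane graphs are drawn on the sphere.

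An instance is \emph{normalized} if $G$ is a simple plane triangulation with at least four vertices, all weights are positive, and distinct edge sets have distinct weights.

\begin{prop}\label{prop:normal}
In polynomial time, a planar instance can be turned into a normalized one with the same labels and terminals such that every optimum labeling of the new instance yields an optimum labeling of the original one.
\end{prop}
\begin{proof}
Delete loops, merge parallel edges, and add isolated vertices if $n<4$. Add edges of weight $0$ to obtain a triangulation, with edges $e_1,\dots,e_m$. Let $d_{\max}$ be the largest distance, and give $e_i$ the new weight $2^{m+1}d_{\max}w(e_i)+2^i$. The terms $2^i$ contribute less than $2^{m+1}d_{\max}$ to the cost of any labeling, so a labeling that was strictly cheaper than another one remains so. An edge set is determined by its new weight modulo $2^{m+1}$.
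\end{proof}

We use two standard facts about treewidth. In the first, a \emph{wall} is the usual hexagonal grid.

\begin{prop}[\cite{RST}]\label{prop:wall}
Every planar graph of treewidth $k$ contains a subdivision of a wall of height $\Omega(k)$.
\end{prop}

\begin{prop}[\cite{RS}]\label{prop:branch}
Let $M$ be a graph with at least two edges and $\tw(M)<b$. Then $M$ has branchwidth at most $b$. That is, there is a rooted binary tree whose leaves are the edges of $M$ such that, for every node $x$, at most $b$ vertices of $M$ are incident both to an edge below $x$ and to an edge not below $x$.
\end{prop}

\subsection{Duals of labelings}

Let $\varphi$ be a labeling of a normalized instance, and let $S(\varphi)$ be the set of edges whose endvertices have different labels. The \emph{dual} $M(\varphi)$ is the subgraph of the planar dual of $G$ formed by the edges dual to $S(\varphi)$. We identify an edge of $M(\varphi)$ with the corresponding edge of $G$.

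The faces of $M(\varphi)$ correspond to the components of $G\setminus S(\varphi)$, so every face $F$ has a label $\varphi(F)$. If $F$ and $F'$ are the faces on the two sides of an edge $e$ of $M(\varphi)$, then the \emph{length} of $e$ is $\rho(e)=d(\varphi(F),\varphi(F'))>0$. With this notation,
\[
\cost(\varphi)=\sum_{e\in E(M(\varphi))}w(e)\rho(e).
\]

\section{The treewidth of optimum duals}\label{sec:tw}

In this section we prove the structural result.
\thmtw*

Throughout the section, $\varphi$ is an optimum labeling and $M=M(\varphi)$. We scale the metric so that all nonzero distances lie in $[1,A]$.

All curves are piecewise linear and in general position with $M$: they avoid its vertices and cross its edges in finitely many points. The \emph{length} of a curve is the sum of $\rho(e)$ over all its crossings with edges $e$ of $M$. A \emph{disc} is a closed disc bounded by a simple closed curve, and its \emph{perimeter} $\per(D)$ is the length of this curve. If a disc meets an edge of $M$, then it meets both incident faces. If $X$ and $Y$ are discs or faces, then $\dist(X,Y)$ is the minimum length of a curve that starts in a face meeting $X$ and ends in a face meeting $Y$. Only finitely many lengths occur below any given bound, so all minima in this section are attained.

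Let $\psi$ assign labels to some faces of $M$. If it is defined on the faces $F,F'$ on the two sides of an edge $e$, we write $\ell_\psi(e)=d(\psi(F),\psi(F'))$. Assuming that $\tw(M)$ is large, we will construct a random assignment $\psi$ with $\EE[\ell_\psi(e)]\le\rho(e)$ for all edges $e$ and with strict inequality for one of them. This will contradict the optimality of $\varphi$, whatever the weights are.

We first outline the construction. Large treewidth gives a disc $H$ that no short curve around a terminal can approach.

\begin{restatable}{lem}{lemsink}\label{lem:sink}
There is a constant $c$ such that the following holds for every positive integer $L$. If $\tw(M)\ge cL\sqrt t$, then there is a disc $H$ that contains an edge of $M$ and no terminal, and such that $\dist(D,H)>L$ for every disc $D$ that is disjoint from $H$, contains a terminal, and has $\per(D)\le L$.
\end{restatable}

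The disc $H$ serves as the sink of a flow in $M$. The next lemma is the replacement step. It says that a solution can be continued outwards from a minimum cut within any capacities for which this cut is still minimum. For $\rho'\colon E(M)\to\mathbb{R}_{>0}$, the \emph{$\rho'$-perimeter} of a disc is its perimeter computed with $\rho'$ in place of $\rho$.

\begin{restatable}{lem}{lemretract}\label{lem:retract}
Let $D$ and $H$ be disjoint discs, and let $\rho'\colon E(M)\to\mathbb{R}_{>0}$ agree with $\rho$ on all edges that meet $D$. Suppose that every disc that contains $D$ and is disjoint from $H$ has $\rho'$-perimeter at least $\per(D)$. Then there is a random assignment $\psi$ of labels to the faces of $M$ disjoint from $H$ such that
\begin{enumerate}
\item $\psi(F)=\varphi(F)$ whenever $F$ meets $D$, and
\item $\EE[\ell_\psi(e)]\le\rho'(e)$ for every edge $e$ whose two faces are disjoint from $H$.
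\end{enumerate}
\end{restatable}

We apply this lemma to several discs that together contain all terminals. To keep the applications from interfering, the discs have to be far apart, and so do all their nearly minimum enlargements. We set
\[
\eta=\frac1{2t},\qquad R=\frac A\eta=2tA,\qquad L=\lceil 24At^2\rceil .
\]
Observe that $L\ge3R$ and $R\ge A$.

\begin{defn}
Let $H$ be a disc as in Lemma~\ref{lem:sink}. A disc is \emph{admissible} if it is disjoint from $H$. An \emph{enlargement} of an admissible disc $D$ is an admissible disc $D'\supseteq D$ with $(1-\eta)\per(D')\le\per(D)$. In particular, $D$ is an enlargement of itself.
\end{defn}

\begin{restatable}{lem}{lemcluster}\label{lem:cluster}
There are admissible discs $D_1,\dots,D_r$ whose union contains $T$ and that have the following properties.
\begin{enumerate}
\item Every admissible disc containing $D_i$ has perimeter at least $\per(D_i)$.
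\item Every enlargement $E$ of $D_i$ satisfies $\dist(E,H)>L$.
\item If $i\neq j$, and $E_i$ and $E_j$ are enlargements of $D_i$ and $D_j$, then $\dist(E_i,E_j)>3R$.
\end{enumerate}
\end{restatable}

Edges that meet no enlargement can then give up an $\eta$-fraction of their length. This is exactly what it costs to switch to a constant label at a random distance between $0$ and $R$. We prove the three lemmas in Sections~\ref{sec:sink}--\ref{sec:cluster} and carry out the exchange in Section~\ref{sec:exchange}.

\subsection{Finding a sink}\label{sec:sink}

\lemsink*
\begin{proof}
Let $m=2L+5$. If $c$ is large enough, then by Proposition~\ref{prop:wall}, the graph $M$ contains a subdivided wall with $t+1$ disjoint subwalls, each of height a sufficiently large constant times $L$. A wall has a unique embedding in the sphere, so these subwalls lie in pairwise disjoint closed regions bounded by their outer cycles. One of these regions contains no terminal. The layers and the rows of its subwall give us
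\begin{itemize}
\item disjoint cycles $C_1,\dots,C_m$ of $M$ that bound nested closed regions $\Delta_1\supset\dots\supset\Delta_m$, where $\Delta_1$ contains no terminal, and
\item $L+1$ disjoint paths of $M$ from $C_1$ to $C_m$.
\end{itemize}
Let $H$ be a disc obtained by slightly enlarging $\Delta_m$, so that it lies in the interior of $\Delta_{m-1}$.

Let $D$ be as in the statement and suppose that $\dist(D,H)\le L$. All edges have length at least $1$. Hence every point of the boundary of $D$ can be reached from $H$ by a curve that meets $M$ at most $2L$ times: first go to the boundary of $D$, and then follow it. Such a curve cannot cross all of $C_2,\dots,C_{m-1}$, so the boundary of $D$ lies in the interior of $\Delta_1$.

The complement of the interior of $\Delta_1$ is connected, avoids the boundary of $D$, and contains a terminal of $D$. It is therefore contained in $D$. Thus $C_1$ is inside $D$, while $C_m\subseteq H$ is outside $D$. The boundary of $D$ then crosses each of the $L+1$ paths, contradicting $\per(D)\le L$.
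\end{proof}

\subsection{Continuing a solution along a flow}\label{sec:retract}

\lemretract*
\begin{proof}
We put $\psi(F)=\varphi(F)$ for the faces that meet $D$. This gives the first property, and it gives the second one for the edges that meet $D$. Let $p=\per(D)$.

If $p=0$, then the boundary of $D$ lies in a single face $F_0$, and we assign $\varphi(F_0)$ to all remaining faces. No face other than $F_0$ meets both $D$ and its complement. Hence $\ell_\psi(e)=0$ for every edge that does not meet $D$, and we are done. So suppose $p>0$.

Shrink $D$ to a point $x$ and $H$ to a point $y$. This turns $M$ into a plane graph $M'$ whose edges are the pieces of the edges of $M$ outside $D\cup H$. We give each piece the capacity $\rho'(e)$ of the edge $e$ it comes from.

\begin{clm}
There is an $x$--$y$ flow $f$ of value $p$ in $M'$. There is no loop at $x$, and $f$ saturates every edge at $x$ in the direction away from $x$.
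\end{clm}
\begin{proof}
By planar duality, for every minimal $x$--$y$ cut of $M'$ there is a simple closed curve that separates $x$ from $y$ and crosses only edges of this cut, each of them once. On the original sphere, this curve bounds a disc that contains $D$ and is disjoint from $H$. By assumption, every $x$--$y$ cut thus has capacity at least $p$, so $f$ exists. The capacities of the edges at $x$ sum to exactly $p$ when loops are counted twice. This implies the other two statements.
\end{proof}

The flow $f$ is a sum of $x$--$y$ paths and cycles. Hence its signed amount across any closed curve is an integer multiple of $p$. We can therefore define a map $g$ from the faces of $M'$ to the circle $\mathbb{R}/p\mathbb{Z}$ by summing the signed flow across a curve from a fixed base face. The values of $g$ on the two sides of an edge are at distance at most the capacity of that edge on the circle.

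The boundary of $D$ is divided by its crossings with $M$ into arcs. Let $a_0,\dots,a_{k-1}$ be the labels of the faces of $M$ containing these arcs, in cyclic order, and let $a_k=a_0$. Each arc becomes a corner of $M'$ at $x$. Let $s_j$ be the value of $g$ on the face of $M'$ at the $j$th corner. By the claim, for a suitable choice of orientation,
\[
s_{j+1}=s_j+d(a_j,a_{j+1}) ,
\]
and the intervals $[s_j,s_{j+1})$ partition the circle.

Choose $u\in(0,1)$ uniformly at random. Define $\lambda\colon\mathbb{R}/p\mathbb{Z}\to\Lambda$ to be $a_j$ on the first $u$-fraction of $[s_j,s_{j+1})$ and $a_{j+1}$ on the rest of this interval. Then $\lambda(s_j)=a_j$. Consider an arc of the circle that overlaps the $j$th interval in length $\sigma_j$. It contains the point of this interval where $\lambda$ changes with probability $\sigma_j/d(a_j,a_{j+1})$. By the triangle inequality, the endpoints $s,s'$ of the arc satisfy
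\begin{equation}\label{eq:circle}
\EE\bigl[d(\lambda(s),\lambda(s'))\bigr]\le\sum_j\sigma_j ,
\end{equation}
and the right-hand side is the length of the arc.

A face $F$ of $M$ that is disjoint from $D\cup H$ is also a face of $M'$, and we put $\psi(F)=\lambda(g(F))$. Now let $F$ be a face that meets $D$ but not $H$. As $F$ is connected, every component $F^\circ$ of $F\setminus D$ is incident to one of the arcs, say the $j$th. Then $\lambda(g(F^\circ))=a_j=\varphi(F)=\psi(F)$.

Finally, let $e$ be an edge that does not meet $D$ and whose two faces avoid $H$. Then $e$ is an edge of $M'$. We have just seen that $\psi$ agrees with $\lambda\circ g$ on both sides of $e$. So \eqref{eq:circle} gives $\EE[\ell_\psi(e)]\le\rho'(e)$.
\end{proof}

\subsection{Grouping the terminals}\label{sec:cluster}

\lemcluster*
\begin{proof}
Let $P_0=0$ and $P_{j+1}=P_j/(1-\eta)+6R$. Since $(1-\eta)^t\ge\frac12$, we have $P_j\le12Rj$ for $j\le t$. In particular, $P_t\le L$.

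Call a family of $r$ admissible discs \emph{good} if its union contains $T$ and its total perimeter is at most $P_{t-r}$. Tiny discs around the terminals form a good family with $r=t$. Choose a good family $D_1,\dots,D_r$ with $r$ minimum and, subject to that, with minimum total perimeter. Every $D_i$ contains a terminal, as otherwise we could drop it.

The first property holds because $D_i$ can be replaced by any admissible disc containing it. An enlargement of $D_i$ contains a terminal and has perimeter at most $P_{t-1}/(1-\eta)\le L$. So the second property follows from Lemma~\ref{lem:sink}.

Suppose that the third property fails for $E_i$ and $E_j$. Then there is a simple curve $\gamma$ of length at most $3R$ from $E_i$ to $E_j$, possibly a single point. As $3R\le L$, the second property shows that $\gamma$ avoids $H$. After slightly enlarging the two discs and perturbing $\gamma$, we may assume that $\gamma$ and the two boundaries meet each other in finitely many points, none of them on $M$.

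Let $U$ be a thin closed neighborhood of $E_i\cup E_j\cup\gamma$. It is connected and disjoint from $H$, and its boundary curves have total length at most $\per(E_i)+\per(E_j)+6R$. Since we are on the sphere and $U$ is connected, the component of the complement of $U$ that contains $H$ is bounded by just one of these curves. The other side of this curve is an admissible disc $D^*\supseteq D_i\cup D_j$ with
\[
\per(D^*)\le\frac{\per(D_i)+\per(D_j)}{1-\eta}+6R .
\]
Replacing $D_i$ and $D_j$ by $D^*$ gives $r-1$ discs of total perimeter at most $P_{t-r}/(1-\eta)+6R=P_{t-r+1}$. This family is good, which contradicts the choice of $r$.
\end{proof}

\subsection{The exchange}\label{sec:exchange}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We show that $\tw(M)<cL\sqrt t=O(At^{5/2})$. Suppose not. Let $H$ be given by Lemma~\ref{lem:sink} and $D_1,\dots,D_r$ by Lemma~\ref{lem:cluster}. For every $i$, define
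\[
\rho_i(e)=\begin{cases}
\rho(e)&\text{if $e$ meets an enlargement of $D_i$,}\\
(1-\eta)\rho(e)&\text{otherwise.}
\end{cases}
\]

\begin{clm}
Every admissible disc $D\supseteq D_i$ has $\rho_i$-perimeter at least $\per(D_i)$.
\end{clm}
\begin{proof}
If $D$ is an enlargement of $D_i$, then $\rho_i$ agrees with $\rho$ on all edges crossed by its boundary, and we use the first property of Lemma~\ref{lem:cluster}. Otherwise, its $\rho_i$-perimeter is at least $(1-\eta)\per(D)>\per(D_i)$.
\end{proof}

Hence Lemma~\ref{lem:retract} applies to $D_i$, $H$, and $\rho_i$. Let $\psi_i$ be the resulting random assignment. For a face $F$, let $h_i(F)$ be the minimum of $\dist(E,F)$ over all enlargements $E$ of $D_i$. By the second property of Lemma~\ref{lem:cluster}, a face with $h_i(F)<R$ is disjoint from $H$, so $\psi_i(F)$ is defined. By the third property, every face satisfies $h_i(F)<R$ for at most one $i$.

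Fix a label $a^*$ and choose $\theta\in[0,R)$ uniformly at random, independently of the $\psi_i$. We define
\[
\psi(F)=\begin{cases}
\psi_i(F)&\text{if $h_i(F)\le\theta$ for some $i$,}\\
a^*&\text{otherwise.}
\end{cases}
\]
A face containing a terminal meets some $D_i$, so it keeps its label.

\begin{clm}
Every edge $e$ of $M$ satisfies $\EE[\ell_\psi(e)]\le\rho(e)$. If $e$ is contained in $H$, then $\ell_\psi(e)=0$.
\end{clm}
\begin{proof}
Let $F$ and $F'$ be the faces of $e$. Call an index $i$ \emph{close} if $\min\{h_i(F),h_i(F')\}<R$. If two indices were close, then two enlargements of different discs would be at distance at most $2R+A\le3R$. So at most one index is close. If none is, then both faces receive $a^*$ and $\ell_\psi(e)=0$. This is the case when $e$ lies in $H$, as then both faces meet $H$.

Now let $i$ be close. If $e$ meets an enlargement of $D_i$, then $h_i(F)=h_i(F')=0$, and $\EE[\ell_\psi(e)]\le\rho_i(e)=\rho(e)$.

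Otherwise, $\rho_i(e)=(1-\eta)\rho(e)$. If both $h_i(F)$ and $h_i(F')$ exceed $\theta$, then $\ell_\psi(e)=0$. The event that both are at most $\theta$ contributes at most $\rho_i(e)$ to the expectation, since $\theta$ is independent of $\psi_i$. As $|h_i(F)-h_i(F')|\le\rho(e)$, the remaining event has probability at most $\rho(e)/R$, and in this event $\ell_\psi(e)\le A$. In total,
\[
\EE[\ell_\psi(e)]\le(1-\eta)\rho(e)+\frac AR\,\rho(e)=\rho(e).\qedhere
\]
\end{proof}

Giving each vertex of $G$ the label that $\psi$ assigns to its face yields a random labeling. Edges outside $S(\varphi)$ cost nothing in it. Since all weights are positive and $H$ contains an edge of $M$, its expected cost is
\[
\sum_{e\in E(M)}w(e)\,\EE[\ell_\psi(e)]<\sum_{e\in E(M)}w(e)\rho(e)=\cost(\varphi).
\]
This contradicts the optimality of $\varphi$.
\end{proof}

\section{Finding a labeling whose dual has small treewidth}\label{sec:alg}

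We now turn to the algorithm.
\thmalg*

If all terminals have the same label, then the constant labeling is optimal, so we exclude this case. Fix linear orders on $V(G)$ and on $\Lambda$. Throughout the section, $\varphi$ is the lexicographically first optimum labeling, $S=S(\varphi)$, and $V_a=\varphi^{-1}(a)$ for $a\in\Lambda$. The set $S$ contains a nonempty cut of a triangulation, so $|S|\ge3$.

The idea is to associate a vertex set $Z_x$ of $G$ with every node $x$ of a branch decomposition of $M(\varphi)$. We will show that $Z_x$ belongs to a small family that can be computed without knowing $\varphi$, that $\varphi$ is the best labeling of $Z_x$ for a local cost function, and that $\varphi$ on $Z_x$ can be assembled from its restrictions to the sets of the two children. We introduce the edge sets that bound the sets $Z_x$ in Section~\ref{sec:canon} and the states in Section~\ref{sec:states}. The dynamic program follows in Section~\ref{sec:dp}.

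\subsection{Canonical edge sets}\label{sec:canon}

For $Q\subseteq E(G)$, let $\partial Q$ be the set of faces of $G$ that are incident to an odd number of edges of $Q$. By planar duality, $Q$ has the form $\delta(Z)$ if and only if $\partial Q=\emptyset$. Fix a terminal $z_0$ and, for every $z\in T$, a path $P_z$ from $z_0$ to $z$ in $G$. The \emph{signature} of $Q$ is
\[
\sig(Q)=\bigl(\partial Q,\ (|Q\cap E(P_z)|\bmod2)_{z\in T}\bigr).
\]
This map is linear over $\mathrm{GF}(2)$. We have $\sig(Q)=0$ if and only if $Q=\delta(Z)$ for a set $Z\subseteq V(G)\setminus T$. This set is unique because $G$ is connected, and we denote it by $Z(Q)$. The map $Q\mapsto Z(Q)$ is linear as well, and it can be evaluated in polynomial time.

An edge set is \emph{canonical} if it has minimum weight among all edge sets with its signature. As the instance is normalized, every signature that occurs has exactly one canonical set.

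\begin{lem}\label{lem:compute}
For every $k\ge1$, all canonical sets $Q$ with $|\partial Q|\le k$ can be computed in time $2^{O(t)}n^{O(k)}$.
\end{lem}
\begin{proof}
Form an auxiliary graph whose nodes are the pairs consisting of a set of at most $k+2$ faces and a vector in $\mathrm{GF}(2)^T$. For every $e\in E(G)$, join $\sigma$ to $\sigma+\sig(\{e\})$ by an edge of length $w(e)$ whenever both are nodes. This graph has $2^tn^{O(k)}$ nodes.

Given a walk from $0$ to $\sigma$, the edges of $G$ that it uses an odd number of times form a set of signature $\sigma$ whose weight is at most the length of the walk. Conversely, let $|\partial Q|\le k$. In the planar dual, $Q$ decomposes into cycles and into paths whose endvertices are the elements of $\partial Q$, each used once. List these cycles and paths one after the other, each in the order of traversal. Every prefix $Q'$ of this list has $|\partial Q'|\le k+2$. So the list is a walk from $0$ to $\sig(Q)$ of length $w(Q)$. Hence the canonical sets are obtained by computing shortest paths from $0$.
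\end{proof}

The next lemma is the reason why canonical sets are useful.

\begin{lem}\label{lem:push}
Let $a\in\Lambda$, let $B$ be a set of edges each of which has an endvertex in $V_a$, and let $Q$ be the canonical set with $\sig(Q)=\sig(B)$. Then $Z(Q+B)\subseteq V_a$.
\end{lem}
\begin{proof}
Let $Z=Z(Q+B)$, and let $\varphi'$ be obtained from $\varphi$ by giving the label $a$ to all of $Z$. This is a labeling, since $Z$ contains no terminal. Put $g(v)=d(\varphi(v),a)$ for $v\in Z$ and $g(v)=0$ for $v\notin Z$. We claim that every edge $uv$ satisfies
\begin{equation}\label{eq:push}
d(\varphi'(u),\varphi'(v))-d(\varphi(u),\varphi(v))\le
\begin{cases}
\phantom{-}|g(u)-g(v)|&\text{if }uv\in Q,\\
-|g(u)-g(v)|&\text{if }uv\notin Q.
\end{cases}
\end{equation}

If $u,v\notin Z$, then both sides are $0$. If $u,v\in Z$, then the left-hand side is $-d(\varphi(u),\varphi(v))$, which is at most $-|g(u)-g(v)|$. Now let $u\in Z$ and $v\notin Z$. The left-hand side is $d(a,\varphi(v))-d(\varphi(u),\varphi(v))$, which is at most $g(u)$. This settles the case $uv\in Q$. If $uv\notin Q$, then $uv\in B$, because $\delta(Z)=Q+B$. So $\varphi(u)=a$ or $\varphi(v)=a$, and in both cases the left-hand side equals $-g(u)$. This proves \eqref{eq:push}.

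For $\theta\ge0$, let $Z_\theta=\{v: g(v)>\theta\}$. Multiplying \eqref{eq:push} by the weights and summing gives
\begin{align*}
\cost(\varphi')-\cost(\varphi)
&\le\int_0^\infty\bigl(w(\delta(Z_\theta)\cap Q)-w(\delta(Z_\theta)\setminus Q)\bigr)\,d\theta\\
&=\int_0^\infty\bigl(w(Q)-w(Q+\delta(Z_\theta))\bigr)\,d\theta .
\end{align*}
The set $Z_\theta$ contains no terminal, so $Q+\delta(Z_\theta)$ has the same signature as $Q$. Thus the integrand is negative when $Z_\theta\ne\emptyset$, and it is zero otherwise. As $\varphi$ is optimal, $g$ vanishes everywhere, which means that $Z\subseteq V_a$.
\end{proof}

\subsection{States}\label{sec:states}

\begin{defn}
A \emph{state} is a tuple $\bQ=(Q_a)_{a\in\Lambda}$ of canonical sets with $\sum_a|\partial Q_a|\le3b$ and $\sig(\sum_aQ_a)=0$. Its \emph{region} is $Z(\bQ)=Z(\sum_aQ_a)$.
\end{defn}

A state is determined by at most $3b$ pairs of a face and a label, together with $q$ vectors in $\mathrm{GF}(2)^T$. So there are $2^{qt}(qn)^{O(b)}$ states, and by Lemma~\ref{lem:compute} we can list them within the claimed running time.

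Every edge $e\in\delta(Z(\bQ))$ lies in some $Q_a$. We let $\alpha(e)$ be the first such label $a$. The \emph{local cost} of a map $\psi\colon Z(\bQ)\to\Lambda$ is
\[
c_\bQ(\psi)=\sum_{\substack{uv\in E(G)\\u,v\in Z(\bQ)}}w(uv)\,d(\psi(u),\psi(v))
+\sum_{\substack{uv\in E(G)\\u\in Z(\bQ),\,v\notin Z(\bQ)}}w(uv)\,d(\psi(u),\alpha(uv)).
\]
One such map is \emph{better} than another if it has smaller local cost, or if it has the same local cost and is lexicographically smaller.

We now describe the states that matter. They are used only in the analysis. Take the tree of Proposition~\ref{prop:branch} for $M(\varphi)$, and let $S_x\subseteq S$ be the set of edges below a node $x$. For $a\in\Lambda$, we define
\begin{itemize}
\item $B_{x,a}=S_x\cap\delta(V_a)$,
\item $Q_{x,a}$ as the canonical set with the signature of $B_{x,a}$, and
\item $Z_{x,a}=Z(Q_{x,a}+B_{x,a})$.
\end{itemize}
By Lemma~\ref{lem:push}, we have $Z_{x,a}\subseteq V_a$. Let $\bQ_x=(Q_{x,a})_{a\in\Lambda}$ and $Z_x=\bigcup_aZ_{x,a}$.

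\begin{lem}\label{lem:state}
For every node $x$, the tuple $\bQ_x$ is a state with region $Z_x$, and the restriction of $\varphi$ to $Z_x$ is better than every other map $Z_x\to\Lambda$.
\end{lem}
\begin{proof}
Every face of $G$ is incident to an even number of edges of $\delta(V_a)$. So a face in $\partial Q_{x,a}=\partial B_{x,a}$ is incident to an edge of $S_x$ and to an edge of $S\setminus S_x$. There are at most $b$ such faces. Each of them is a triangle, so it lies in $\partial B_{x,a}$ for at most three labels $a$. This gives $\sum_a|\partial Q_{x,a}|\le3b$.

Every edge of $S_x$ belongs to exactly two of the sets $B_{x,a}$, so $\sum_aB_{x,a}=\emptyset$. As the sets $Z_{x,a}$ are disjoint, we get $\sum_aQ_{x,a}=\sum_a\delta(Z_{x,a})=\delta(Z_x)$. Hence $\bQ_x$ is a state with region $Z_x$.

Every edge of $Q_{x,a}=B_{x,a}+\delta(Z_{x,a})$ has an endvertex in $V_a$. Therefore, for every $uv\in\delta(Z_x)$, the label $\alpha(uv)$ is $\varphi(u)$ or $\varphi(v)$, and
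\begin{equation}\label{eq:anchor}
d(\varphi(u),\varphi(v))=d(\varphi(u),\alpha(uv))+d(\alpha(uv),\varphi(v)).
\end{equation}
Let $K$ be the cost under $\varphi$ of the edges with no endvertex in $Z_x$, plus the sum of $w(uv)\,d(\alpha(uv),\varphi(v))$ over all edges $uv$ with $u\in Z_x$ and $v\notin Z_x$. For $\psi\colon Z_x\to\Lambda$, let $\varphi_\psi$ be the labeling that equals $\psi$ on $Z_x$ and $\varphi$ elsewhere. The triangle inequality gives
\[
\cost(\varphi_\psi)\le c_{\bQ_x}(\psi)+K ,
\]
and by \eqref{eq:anchor}, equality holds when $\psi$ is the restriction of $\varphi$. If some $\psi$ were better than this restriction, then $\varphi_\psi$ would be cheaper than $\varphi$, or optimal and lexicographically smaller. Both are impossible.
\end{proof}

\subsection{The dynamic program}\label{sec:dp}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For every state $\bQ$, we store a map $\psi_\bQ\colon Z(\bQ)\to\Lambda$, which is arbitrary at the start. To \emph{offer} a map to $\bQ$ means to replace $\psi_\bQ$ by it if it is better.

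\emph{Initialization.} Consider every state $\bQ$, every edge $e$, and every pair of distinct labels. Put $B_a=\{e\}$ for these two labels and $B_a=\emptyset$ for all others. If $\sig(Q_a+B_a)=0$ for all $a$, let $Y_a=Z(Q_a+B_a)$. By linearity, $\sum_aY_a=Z(\bQ)$. Offer to $\bQ$ the map that gives each $v\in Z(\bQ)$ the first label $a$ with $v\in Y_a$.

\emph{Rounds.} We perform $|E(G)|$ rounds. In each of them, consider every triple $(\bQ,\bQ',\bQ'')$ of states with $\sig(Q_a+Q'_a+Q''_a)=0$ for all $a$, and let $Y_a=Z(Q_a+Q'_a+Q''_a)$. Offer to $\bQ$ the map that gives $v\in Z(\bQ)$ the label
\[
\begin{cases}
\psi_{\bQ'}(v)&\text{if }v\in Z(\bQ'),\\
\psi_{\bQ''}(v)&\text{if }v\in Z(\bQ'')\setminus Z(\bQ'),\\
\text{the first $a$ with $v\in Y_a$}&\text{otherwise.}
\end{cases}
\]
In the last case such a label exists, because $\sum_aY_a=Z(\bQ)+Z(\bQ')+Z(\bQ'')$.

\begin{clm}
After the initialization and $j$ rounds, $\psi_{\bQ_x}$ is the restriction of $\varphi$ to $Z_x$ for every node $x$ of height at most $j$.
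\end{clm}
\begin{proof}
By Lemma~\ref{lem:state}, once this restriction has been offered to $\bQ_x$, it is stored and never replaced. We show by induction on $j$ that it is offered in time.

Let $x$ be a leaf with $S_x=\{e\}$. When the initialization considers $\bQ_x$, the edge $e$, and the labels of the endvertices of $e$, we have $B_a=B_{x,a}$. So $Y_a=Z_{x,a}\subseteq V_a$ for all $a$, and the offered map agrees with $\varphi$.

Now let $x$ have the children $x'$ and $x''$. Then $B_{x,a}=B_{x',a}+B_{x'',a}$ for all $a$. Hence the triple $(\bQ_x,\bQ_{x'},\bQ_{x''})$ is considered in every round, with
\[
Y_a=Z_{x,a}+Z_{x',a}+Z_{x'',a}\subseteq V_a .
\]
Once the maps stored for the two children agree with $\varphi$, all three cases in the definition of the offered map give the label $\varphi(v)$.
\end{proof}

The tree has height at most $|E(G)|$, so in the end the claim applies to its root $o$. It remains to identify the state $\bQ_o$ and to label the vertices outside $Z_o$.

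Let $T_a=\tau^{-1}(a)$. We have $B_{o,a}=\delta(V_a)$, and $V_a+T_a$ contains no terminal. Hence $Q_{o,a}$ is the canonical set with the signature of $\delta(T_a)$, which we can compute. Moreover,
\[
T_a+Z\bigl(\delta(T_a)+Q_{o,a}\bigr)=V_a+Z_{o,a}=V_a\setminus Z_o ,
\]
and we can compute the left-hand side. We give the label $a$ to this set for every $a\in\Lambda$, and we label $Z_o$ according to $\psi_{\bQ_o}$. The result is $\varphi$.

The running time is cubic in the number of states, times a polynomial in $n$ and $q$. This is $2^{O(qt)}(qn)^{O(b)}$.
\end{proof}

\subsection{The final algorithm}

\thmmain*
\begin{proof}
Normalize the instance with Proposition~\ref{prop:normal}. By Theorem~\ref{thm:tw}, we can apply Theorem~\ref{thm:alg} with some $b=O(At^{5/2})$. For classical instances, $q=t\le n$, so the factor $2^{O(qt)}$ is absorbed.
\end{proof}

\coralmost*
\begin{proof}
By trying all sets of at most $\pi$ edges, find a set $E_\pi$ whose deletion makes $G$ planar. Consider each of the at most $t^{2\pi}$ ways of labeling the endvertices of $E_\pi$ that are not terminals. Such a choice fixes the cost of the edges in $E_\pi$. What remains is an instance on the planar graph $G\setminus E_\pi$ with the same $t$ labels and at most $t+2\pi$ terminals. Solve it with Theorem~\ref{thm:main}, and return the cheapest labeling of $G$ found over all choices. For the last statement, delete one edge at every crossing of an optimal drawing.
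\end{proof}

\end{document}
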